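\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title[The sharp form of Franks' theorem]{The sharp form of Franks' theorem: the periodic data of area preserving annulus homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
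\subjclass[2020]{37E45, 37E30, 37C25}

\begin{abstract}
For an area preserving homeomorphism of the closed or open annulus that is isotopic to the identity, count the periodic orbits of each period and each rotation number. We give explicit necessary and sufficient conditions for a family of numbers to arise in this way. Franks' theorem, its refinement to periods prime to a given integer, and the quadratic growth of the number of orbits are consequences. As an application, we determine all finite-valued orbit counting sequences of orientation and area preserving homeomorphisms of the sphere with at least three fixed points.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e--Birkhoff theorem, which grew out of the restricted three body problem, produces periodic orbits of an area preserving map of the annulus from a twist between the two boundary circles. Franks \cite{Franks92,Franks96} discovered that no twist is needed once a single periodic point is known.

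\begin{theorem*}[Franks]
A homeomorphism of the closed or open annulus that is isotopic to the identity and preserves a finite area has either no periodic point or infinitely many interior ones.
\end{theorem*}

Motivated by symmetric Reeb orbits, Liu, Wang and Yan \cite{LWY} obtained information on the periods.

\begin{theorem*}[Liu--Wang--Yan]
If such a homeomorphism has a periodic orbit whose period is prime to $n_0$, then it has infinitely many.
\end{theorem*}

They later proved \cite{LWY2} that the number of orbits of period at most $n$ grows at least like $n^2$ (see also Albach \cite{Albach}). They also showed that, for a map of infinite order, an orbit of period $k$ forces at least $cn/\log\log n$ orbits of period $kn$ for large $n$. In the other direction, Neumann \cite{Neumann} gave a boundary twist example with at most $2+\varepsilon$ orbits of period $n$ per irreducible fraction of denominator $n$ in the twist interval.

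These are partial answers to one question: \emph{how many periodic orbits of each period and each rotation number can such a map have?} In this article we answer it completely.

\subsection{Periodic data of annulus homeomorphisms}
Let $\T=\R/\Z$, and let $\A$ be $\T\times[0,1]$ or $\T\times(0,1)$. As in \cite{LWY}, an \emph{area} is a non-atomic, locally finite Borel measure of full support. Periods are always least periods. Let $f$ be a homeomorphism of $\A$ isotopic to the identity, with a fixed lift to the universal cover. A periodic orbit of rotation number $r=p/q$, in lowest terms, has period $kq$ for some $k\ge1$. We call it an \emph{$(r,k)$-orbit}. The \emph{periodic data} of $f$ are the numbers
\[N_f(r,k)=\sharp\{(r,k)\text{-orbits of }f\}\in\{0,1,2,\dots,\infty\}.\]

Let $\varphi$ be Euler's function, and let $\varphi(k;\alpha)$ be the number of irreducible fractions of denominator $k$ in the open interval $(0,\alpha)$. By inclusion--exclusion (see \cite{Neumann,LWY2}),
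\begin{equation}\label{eq:phi}
\varphi(k;\alpha)\sim\alpha\,\varphi(k)\qquad(k\to\infty).
\end{equation}

\begin{defn}
Let $a=(a_k)_{k\ge1}$ be a sequence in $\{0,1,\dots,\infty\}$, and put $m=m(a)=\inf\{k\ge2: a_k>0\}$. We call $a$ \emph{trivial} if $0<a_1<\infty$ and $m=\infty$. We call it \emph{admissible} if $a_1\ge2$, $\sum_k a_k=\infty$, and
\begin{itemize}
\item[(A)] $a_k\ge 2\varphi(k;1/m)$ for every integer $k>m$;
\item[(B)] $\displaystyle\liminf_{l\to\infty}\frac{a_{kl}}{\varphi(kl)}>\frac2m$ for every integer $k\ge m$ such that $a_k<\infty$.
\end{itemize}
An admissible sequence is \emph{doubly admissible} if $a_1=\infty$, or if $a_1\ge4$ and
\begin{itemize}
\item[(C)] $\displaystyle\liminf_{k\to\infty}\frac{a_k}{\varphi(k)}>\frac2m$.
\end{itemize}
\end{defn}

We write $\e=(1,0,0,\dots)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let a sequence $N_r=(N(r,k))_{k\ge1}$ in $\{0,1,\dots,\infty\}$ be given for each $r\in\Q$. These are the periodic data of a homeomorphism of $\A$ that is isotopic to the identity and preserves a finite area if and only if there is a nonempty interval $J\subset\R$, compact if $\A$ is closed, such that $N_r=0$ for $r\notin J$ and the following holds for every rational $r\in J$.
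\begin{enumerate}
\item If $r$ is interior to $J$, then $N_r$ is admissible.
\item Suppose that $r$ is an endpoint of $J\neq\{r\}$. If $\A$ is closed, then $N_r$ is admissible or trivial. If $\A$ is open, then either $N_r+\e$ is admissible, or $N_r$ is trivial and $N_s$ is doubly admissible for all rationals $s\in J\setminus\{r\}$ close enough to $r$.
\item If $J=\{r\}$, then $N_r$ (if $\A$ is closed) or $N_r+2\e$ (if $\A$ is open) is doubly admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
The picture behind the conditions is a chain of islands of rotation number $r$. An $(r,m)$-orbit forces a twist of size $1/m$ inside an island, which gives (A). The resonances of this twist create smaller islands, which give (B). Condition (C) appears when a second chain of islands is forced.
\end{remark}

\begin{remark}
The necessary conditions apply in particular to diffeomorphisms. Our examples are only homeomorphisms, and we make no claim about smooth realization.
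\end{remark}

\subsection{Applications}
The first application says that the orbits of Liu, Wang and Yan can be found with a single, prescribed rotation number.

\begin{corollary}\label{cor:LWY}
Let $f$ be a homeomorphism as in Theorem \ref{thm:main}, with interval $J$. Let $r=p/q$ be interior to $J$, or let $J=\{r\}$. If $(q,n_0)=1$, then $f$ has infinitely many periodic orbits of rotation number $r$ whose periods are prime to $n_0$. Such an $r$ exists whenever some period of $f$ is prime to $n_0$.
\end{corollary}

The second one describes the Artin--Mazur zeta functions of orientation and area preserving homeomorphisms of the sphere with at least three fixed points.

\begin{corollary}\label{cor:sphere}
Let $a=(a_n)_{n\geq 1}$ be a sequence of non-negative integers with $a_1\ge3$. There is an orientation and area preserving homeomorphism of the sphere with exactly $a_n$ orbits of period $n$, for every $n$, if and only if $m=m(a)$ is finite and
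\[a_n\ge2\varphi(n;1/m)\ \text{ for all } n>m,\qquad \liminf_{n\to\infty}\frac{a_n}{\varphi(n)}>\frac2m .\]
\end{corollary}

Several of our tools come from earlier work. The use of gradient-like transverse foliations to find twist is due to Le Calvez \cite{LC05} and underlies \cite{LWY,LWY2}. Annular covers are used as in \cite{LC22,GLP}. Periodic orbits turning around a fixed point of index one were found by Yan \cite{Yan}; Lemma \ref{lem:sink} is a variant for certain surfaces of infinite area, proved with the forcing theory of Le Calvez and Tal \cite{LT18,LT22}. To tell apart orbits of $f$, and not only of an iterate, we use Boyland's monotone orbits \cite{Boy92}.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:PB} we prove a Poincar\'e--Birkhoff type theorem with two orbits and deduce (A). Section \ref{sec:finite} treats rotation numbers carried by finitely many orbits. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sec:nec} and \ref{sec:suf}, and the corollaries in Section \ref{sec:app}.

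\section{Preliminaries}\label{sec:pre}

\subsection{Rotation number}
We will pass to infinite covers, so we must allow infinite area. Let $F$ be a homeomorphism of an open annulus $B$ that is isotopic to the identity and preserves an area $\mu$. We call $F$ \emph{exact} if
\[\mu(F(E)\setminus E)=\mu(E\setminus F(E))\]
for every Borel set $E$ such that each end of infinite area has a neighborhood contained in $E$ or disjoint from $E$. This is automatic if one end has finite area. Otherwise it suffices to check it for one side $E$ of one essential circle. A power of $F$ is exact if and only if $F$ is. An exact map has the \emph{intersection property}: every essential circle meets its image.

Fix a lift $\wt F$ to the universal cover $\wt B$ and a generator $T$ of the deck group. The rotation number of a positively recurrent point is its mean displacement in $\wt B$ along its return times, when this limit exists.

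\begin{theorem}[\cite{Franks88,LC05}; see {\cite[Section 2.1]{LWY}}]\label{thm:FL}
Suppose that a homeomorphism of the open annulus is isotopic to the identity, has the intersection property, and has positively recurrent points with rotation numbers $-\infty\le\rho^-<\rho^+\le+\infty$. Then it has an $(r,1)$-orbit for every rational $r\in(\rho^-,\rho^+)$.
\end{theorem}

From here to the end of Section \ref{sec:finite}, $F$ is exact. The set $R(F)$ of rotation numbers of its periodic points is then an interval of $\Q$. For $r=p/q$ in lowest terms, we write
\[G=F^q,\qquad \wt G=T^{-p}\wt F^q,\]
and we denote by $X_r$ the union of the $(r,1)$-orbits. The $(r,k)$-orbits correspond to the points of period $k$ of $\wt G$, modulo $T$ and $\wt F$.

We will use \emph{Brouwer's lemma} (see \cite{Franks88}): an orientation preserving homeomorphism of the plane with isolated fixed points and a non-fixed periodic point has a fixed point of positive index.

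\subsection{Transverse foliation and maximal isotopy}
We only consider isotopies $I$ from the identity to $G$ that lift to isotopies from the identity to $\wt G$. A subset of $X_r$ is \emph{unlinked} if some such isotopy fixes it pointwise, and \emph{linked} otherwise. By \cite{BCL} there is a \emph{maximal} isotopy $I$, one for which no fixed point outside $\Fix(I)$ has a contractible trajectory in $B\setminus\Fix(I)$. An isotopy that fixes $X_r$ is maximal.

By \cite{LC05}, a maximal isotopy has a \emph{transverse foliation} $\F$. This is an oriented foliation of $B\setminus\Fix(I)$ such that every trajectory is homotopic there, with fixed endpoints, to a positively transverse path, its \emph{transverse trajectory}. In the universal cover of the domain of $\F$, a transverse path crosses exactly the leaves that separate its endpoints. We need the following facts, none of which involves an area.

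\begin{itemize}
\item[(F1)] If $z\notin\Fix(I)$, $n\geq0$ and $z'$ is close to $z$, then the transverse trajectory from $G^{-1}(z')$ to $G^{n+1}(z')$ contains, up to sliding along leaves, the one from $z$ to $G^n(z)$ \cite[Lemma 17]{LT18}.
\item[(F2)] If two finite transverse trajectories, lifted to the universal cover, intersect $\F$-transversally, then some trajectory goes from the initial leaf of the first to the final leaf of the second \cite[Proposition 20]{LT18}. If a lifted trajectory $\sigma$ and its image by a deck transformation $\gamma$ intersect $\F$-transversally at $\sigma(t)=\gamma\sigma(s)$ with $s<t$, then some point is sent to its image under $\gamma$ by a positive iterate of the lifted map \cite[Theorem M]{LT22}.
\item[(F3)] Suppose that near an isolated singularity there is no closed leaf and no leaf joining it to itself. Then it is a sink, a source or a saddle. The foliation is radial near a sink or a source. A saddle has incoming and outgoing leaves, and if it is an isolated fixed point of $G$, its index is at most $0$. These results of Le Calvez and Le Roux are stated in \cite[Section 2]{Yan}.
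\end{itemize}

A $1$-cycle on the sphere has a \emph{dual function}: its winding number, defined on the complement up to a constant. For a sum of transverse loops, which we put in general position, we choose the sign so that this function increases each time a leaf crosses the loops.

For distinct fixed points $x,y$ of $\wt G^k$, let $\lk_k(x,y)$ be the number of turns of the vector from $x$ to $y$ along $k$ copies of the lifted isotopy. It does not depend on $I$, so it is invariant under $T$ and $\wt F$. Note that $\lk_k(x,Tx)=0$.

\begin{lemma}\label{lem:link}
\textup{(i)} If $x$ has period $k\ge2$ under $\wt G$, then $\lk_k(x,z)\ne0$ for some $z\in\Fix(\wt G)$. In particular, $X_r\ne\emptyset$ for $r\in R(F)$.

\textup{(ii)} If $X_r$ is linked, then $\lk_1(x,z)\neq0$ for some $x,z\in\Fix(\wt G)$, and $N_F(r,2)>0$.
\end{lemma}

\begin{proof}
The argument is standard \cite{LC05}. Let $I$ be maximal. In case (ii), let $x$ lift a point of $X_r\setminus\Fix(I)$. In both cases the transverse trajectory of $x$ is a loop in the plane $\wt B$. Its dual function, normalized to vanish at infinity, has a nonzero extremum. A component on which this extremum is attained is a disk that leaves only enter, or only exit. It contains a singularity $z$ by the Poincar\'e--Bendixson theorem, and $x$ has nonzero linking number with $z$. In case (ii), the map $\wt G$ is exact on the annulus $\wt B\setminus\{z\}$, where $x$ and $Tz$ have different integer rotation numbers. Theorem \ref{thm:FL} gives a point of period $2$.
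\end{proof}

\subsection{Monotone orbits}
An $(r,1)$-orbit $O$ is \emph{monotone} if the isotopy class of $F$ relative to $O$ has finite order. The class then contains a conjugate of a rigid rotation, and $O$ is unlinked. Otherwise the class is pseudo-Anosov \cite{Boy92}. Indeed, an essential reducing curve would split $O$ into two invariant parts, and an inessential one would give $r$ a denominator smaller than $q$. We use two further results.

\begin{itemize}
\item[(M1)] A homeomorphism of the closed annulus, isotopic to the identity, that has a periodic point of rotation number $r$ has a monotone $(r,1)$-orbit \cite{Boy92}.
\item[(M2)] If $F$ is isotopic relative to $O$ to a pseudo-Anosov map $\Phi$ of $B$, then the periodic orbits of $\Phi$ continue to distinct periodic orbits of $F$ with the same periods and Nielsen classes \cite{Hall,Boy99}. In particular, $N_F\ge N_\Phi$ for compatible lifts.
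\end{itemize}

\section{A Poincar\'e--Birkhoff type theorem for exact homeomorphisms}\label{sec:PB}

\subsection{Two orbits for each interior rotation number}
We first dispose of non-monotone orbits.

\begin{lemma}\label{lem:pA}
If $F$ has a non-monotone $(r,1)$-orbit $O$, then $N_F(r,1)\ge2$ and $N_F(r,k)\ge2\varphi(k)-2$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By (M2) we may assume that $F$ is pseudo-Anosov relative to $O$; such a map preserves a finite area. By the Euler--Poincar\'e formula on the sphere, the points of $O$ are one-pronged, so they have index $0$. All other periodic points have nonzero index. The set $X_r$ contains $O$, so it is linked. By Lemma \ref{lem:link} and Brouwer's lemma, $\wt G$ has a fixed point of positive index. Hence $N_F(r,1)\ge2$.

Take $x,z$ as in Lemma \ref{lem:link}(ii), say with $\lk_1(x,z)>0$. Blow up the ends of $B$ to circles, compactify the covering strip by two points, and blow up $z$. Then $\wt G$ extends to a homeomorphism $h$ of a closed annulus $C$ with interior $\wt B\setminus\{z\}$. Choose an isotopy $(h_t)$ from the identity to $h$ for which $Tz$ has rotation number $0$. Viewing $C$ as a round annulus in the plane, we can compute $\lk_k$ with this isotopy.

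The outer boundary of $C$ contains fixed points. So at least $\varphi(k)-1$ irreducible fractions $j/k\in(0,1)$ differ from both boundary rotation numbers. Fix one of them. Let $Z_t$ be the set of points $w$ on $(j/k,1)$-orbits of $h_t$ such that $w$ and $h_t(w)$ have linking number $j$. Since $j$ and $k$ are coprime, $(j/k,1)$-orbits cannot converge to orbits of smaller period, and the linking number is locally constant on them. Hence $\bigcup_t\{t\}\times Z_t$ is compact and open in $\{(t,w):h_t^k(w)=w\}$. As $Z_0=\emptyset$, the total index of $h^k$ on $Z_1$ is $0$.

By Theorem \ref{thm:FL} and (M1), $h$ has a monotone $(j/k,1)$-orbit. It lies in $Z_1$, as one sees on the rigid rotation. The points of $Z_1$ are interior and have nonzero index, so both signs occur. The sign of the index and the number $\lk_k(w,\wt Gw)=j$ are invariant under $T$ and $\wt F$. We obtain $2(\varphi(k)-1)$ distinct $(r,k)$-orbits.
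\end{proof}

Suppose that $F$ extends to a circle added at an end of $B$ and has finite order on it. We can then attach a \emph{collar} $\T\times[0,\infty)$ with the product dynamics. All points of the collar are periodic. The intersection property survives, because an essential circle disjoint from its image contains no periodic point.

Assume that $X=X_r$ is finite, nonempty and unlinked. Let $B'$ be $B$, possibly with collars of rotation number different from $r$. Then $X$ is still unlinked in $B'$. Let $I$ be an isotopy on $B'$ that fixes $X$, and let $\F$ be a transverse foliation. We view $\F$ on the sphere obtained by adding the two ends of $B'$ as singularities. Since $B'\setminus X$ is hyperbolic, any two isotopies from the identity to $G$ on it have homotopic trajectories. So all the foliations $F^i(\F)$ are transverse to $I$.

A \emph{cycle} is a closed leaf, or a closed oriented chain of leaves joining singularities, each taken from one of the $F^i(\F)$.

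\begin{lemma}\label{lem:cycle}
Every cycle contains an end of infinite area to which no collar is attached.
\end{lemma}

\begin{proof}
Suppose that a cycle $c$ does not. For a suitable sign, its dual function $u$ satisfies $u(Gz)\ge u(z)$ wherever both sides are defined. By (F1), $u(Gz)>u(G^{-1}z)$ if $z$ is close to a regular point of $c$ and its orbit avoids $c$. Such a point $z$ is not periodic. Since $c$ is nowhere dense, it follows that $c$ misses the closed collars.

Fix such a point $z$, and let $E$ be the closure of $\{u\ge u(Gz)\}$. Its frontier lies in $c$, we have $G(E)\subset E$, and $E\setminus G^2(E)$ is a neighborhood of $Gz\in B$. This contradicts exactness.
\end{proof}

By the Poincar\'e--Bendixson theorem, a half-leaf that stays away from the ends named in Lemma \ref{lem:cycle} therefore converges to a singularity. Moreover, (F3) applies at all singularities other than these ends.

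\begin{proposition}\label{prop:two}
If $r$ is interior to $R(F)$, then $N_F(r,1)\ge2$.
\end{proposition}

\begin{proof}
Otherwise $X=X_r$ is a single orbit, which is monotone by Lemma \ref{lem:pA}. Take $B'=B$ and $\F$ as above. No leaf joins two points $x$ and $F^i(x)$ of $X$, since its images under the powers of $F^i$ would form a cycle in $B$.

Let $\Gamma^+$ and $\Gamma^-$ be the transverse loops of two periodic points with rotation numbers on either side of $r$. They turn around $B$ in opposite directions. So a positive integer combination of them has a dual function $u$ that vanishes near both ends. The sets $\{u>0\}$ and $\{u<0\}$ are relatively compact in $B$. A leaf issued from a point of $X\cap\{u>0\}$ would converge to a point of $X$, so these points are sinks. Likewise, the points of $X\cap\{u<0\}$ are sources.

The leaf through any point of $\Gamma^+$ enters $\{u>0\}$ in the future or $\{u<0\}$ in the past. Hence the basins of these sinks and sources cover $\Gamma^+$. They are pairwise disjoint open disks in $B$. So the essential loop $\Gamma^+$ lies in one of them, which is absurd.
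\end{proof}

\subsection{Annular covers}
Let $X\subset X_r$ be a finite, nonempty, $F$-invariant, unlinked set, fixed by an isotopy $I$. Give $\Sigma=B\setminus X$ a complete hyperbolic metric of finite volume. The lift of $G$ to $\mathbb H^2$ defined by $I$ commutes with the free group $\pi_1(\Sigma)$ and extends by the identity to the circle at infinity.

For $\gamma\in\pi_1(\Sigma)$ nontrivial and not a proper power, this lift induces a homeomorphism $G_\gamma$ of the open annulus $\Sigma_\gamma=\mathbb H^2/\gamma$. It preserves the lifted area. We measure its rotation numbers with the generator $\gamma$. At least one end of $\Sigma_\gamma$ is compactified by a circle of fixed points of rotation number $0$. If $\gamma$ surrounds a puncture, the other end is a copy of that puncture.

The \emph{class} of a periodic point of $G$ in $\Sigma$ is the free homotopy class of its trajectory over one period. The centralizer of $\gamma^j$, $j\ne0$, is $\langle\gamma\rangle$. Hence the projection maps the periodic points of $G_\gamma$ of positive rotation number bijectively onto the periodic points of $G$ whose class is a positive power of $\gamma$. It preserves periods, and a point of period $k$ and class $\gamma^j$ has rotation number $j/k$. Let $P_\gamma(k)$ be the number of $G$-orbits of period $k$ among these points.

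\begin{lemma}\label{lem:cover}
\textup{(i)} The map $G_\gamma$ is exact.

\textup{(ii)} Suppose that $G_\gamma$ has a positively recurrent point of rotation number at least $\rho>0$, in $\Sigma_\gamma$ or on a collar. Then $R(G_\gamma)\supset(0,\rho)\cap\Q$, and $P_\gamma(k)\ge2\varphi(k;\rho)$ for all $k$.

\textup{(iii)} If $\gamma$ is contractible in $B$, the orbits counted by $P_\gamma(k)$ lie in distinct $(r,k)$-orbits of $F$.
\end{lemma}

\begin{proof}
(i) The annulus $\Sigma_\gamma$ is foliated by closed horocycles or by curves equidistant from the core geodesic. Choose one of them of zero area, and let $E$ be one of its sides. Its projection $c$ to $\Sigma$ has a bounded dual function $u$, which is constant near each puncture. Consider $u\circ G^{-1}-u$ and the sum of $1_{G_\gamma(E)}-1_E$ over the fibers. Up to sign, both are almost everywhere equal to the degree of the cylinder swept out by $c$ along $I$. The first has integral $0$ because $G$ is exact, hence so does the second.

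(ii) Attach a collar to a circle of rotation number $0$ and apply Theorem \ref{thm:FL}. Then apply Proposition \ref{prop:two} to $G_\gamma$.

(iii) These points lift to points of period $k$ of $\wt G$. If two of them differ by $F^i$, then $F^i$ preserves the conjugacy class of $\gamma$, by uniqueness of roots. We must show that $q$ divides $i$. The isotopy class of $F$ on $\Sigma$ has order $q$, so it contains a conjugate $S$ of a rigid rotation of order $q$. The group $\Pi=\pi_1(\Sigma/S)$ is free. Inclusion gives a morphism $\chi:\Pi\to\pi_1(B/S)=\Z$, with $\pi_1(\Sigma)=\chi^{-1}(q\Z)$ and $\chi(\gamma)=0$. Some lift $\gamma'\in\Pi$ of $S^i$ commutes with $\gamma$, so $\gamma$ and $\gamma'$ lie in a cyclic group. Hence $\chi(\gamma')=0$ and $S^i=\mathrm{Id}$.
\end{proof}

\begin{proposition}\label{prop:A}
For every $r$, the sequence $a=N_F(r,\cdot)$ satisfies \textup{(A)}. If $X_r$ is linked, then $a_1\ge2$, $m(a)=2$, and \textup{(B)} and \textup{(C)} hold too.
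\end{proposition}

\begin{proof}
Suppose that $X_r$ is linked. Then $m=2$ by Lemma \ref{lem:link}. We claim that $a_1\ge2$ and $a_k\ge2\varphi(k)-2$. By Lemma \ref{lem:pA} we may assume that all $(r,1)$-orbits are monotone. Take $x,z$ as in Lemma \ref{lem:link}(ii), and let $X$ be the orbit of the projection of $z$. Since $\lk_1(x,z)\neq0$, the projection of $x$ is not in $X$, and its class is $\gamma^j$ with $j\ge1$ and $\gamma$ contractible in $B$. The claim follows from Lemma \ref{lem:cover} with $\rho=1$. It implies (B) and (C). It also implies (A), because $2\varphi(k)-2\ge\varphi(k)=2\varphi(k;1/2)$ for $k\ge3$.

Suppose that $X_r$ is unlinked and $m<\infty$. Take $x$ of period $m$ and $z$ as in Lemma \ref{lem:link}(i), and define $X$ and $\gamma$ in the same way. Now Lemma \ref{lem:cover} applies with $\rho=1/m$ and gives $a_k\ge P_\gamma(k)\ge2\varphi(k;1/m)$.
\end{proof}

\section{Rotation numbers carried by finitely many orbits}\label{sec:finite}

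We call $F$ \emph{tame at $r$} if each end of infinite area admits a collar of rotation number different from $r$. In this section $F$ is tame at $r$, and $B'$ is obtained by attaching these collars.

Suppose that $X=X_r$ is finite, nonempty and unlinked, and let $\F$ be as above. By Lemma \ref{lem:cycle} there is no cycle at all, so every leaf joins two distinct singularities. By following leaves backward we find a source. By following them forward from any source we reach a sink.

\begin{lemma}\label{lem:sink}
Let $y$ be a sink or a source of $\F$, and let $\gamma$ be the class of a small simple positively transverse loop around $y$. Then $G$ has a periodic point in $B\setminus X$ whose class is a positive power of $\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $y$ is a collared end. The class of a point of the collar is a nonzero power of $\gamma$. The power is positive, because transverse loops cross the leaves at $y$ positively. So Lemma \ref{lem:cover}(ii) applies.

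Now suppose that $y$ is not a collared end. Let $W$ be its basin with $y$ removed, a radially foliated annulus. Let $\wt W$ be the $\gamma$-invariant lift of $W$ to the universal cover of $B'\setminus X$. Parametrize its leaves by a function $\theta:\wt W\to\R$ that increases along transverse paths and satisfies $\theta\circ\gamma=\theta+1$. A transverse path that leaves $\wt W$ never comes back. Let $Z^+$ (resp.\ $Z^-$) be the set of points of $W\cap B$ whose forward (resp.\ backward) transverse trajectory stays in $W$. There are two cases.

\smallskip
i) \emph{One of these sets, say $Z^+$, has positive area.} The forward orbit of a point of $Z^+$ does not accumulate on a collar. Otherwise, by (F1), the transverse loop of a point of the collar would lie in $W$; but it is homotopic to a nonzero multiple of a loop around another puncture.

Removing neighborhoods of the collars from $B$ leaves a set of finite area. Hence $Z^+$ contains a forward invariant set $Z$ of finite positive area, which is then invariant up to a null set. The increment of $\theta$ over one step is a positive function on $Z$. By the theorems of Poincar\'e and Birkhoff, almost every point of $Z$ is recurrent, and the time average of this increment exists in $(0,+\infty]$. Since $W\cap B$ embeds in $\Sigma_\gamma$, Lemma \ref{lem:cover}(ii) applies.

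\smallskip
ii) \emph{Both sets have zero area.} Call an interval $(\alpha,\beta)$ \emph{visited} if some finite lifted transverse trajectory starts and ends outside $\wt W$ and meets exactly the leaves $\alpha<\theta<\beta$ of $\wt W$. A visited interval is bounded, because a compact transverse path meets a leaf of $W$ only finitely many times. Every leaf of $W$ meets $B$. So, by (F1) and our assumption, the visited intervals cover $\R$.

The small loop around $y$ lifts to a line in $\wt W$, one side of which is contained in $\wt W$. Thus all trajectories enter and leave $\wt W$ through the other side. Suppose that $(\alpha,\beta)$ and $(\alpha',\beta')$ are visited, with $\alpha<\alpha'<\beta<\beta'$. The entry and exit leaves of the two trajectories then alternate along that side, which means that the trajectories intersect $\F$-transversally. By (F2), $(\alpha,\beta')$ is visited.

Apply this repeatedly to a minimal finite cover of $[0,1]$. We get a visited interval of length greater than $1$. For the same reason, its trajectory intersects its image under $\gamma$ $\F$-transversally. The second part of (F2) gives a periodic point whose class is a positive power of $\gamma$. Because of its class, it does not lie in a collar.
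\end{proof}

\begin{proposition}\label{prop:fold}
Suppose that $F$ is tame at $r\in R(F)$ and has only finitely many periodic orbits of rotation number $r$. Then $r$ is an endpoint of $R(F)\ne\{r\}$, and $N_F(s,1)\ge4$ for all $s\in R(F)\setminus\{r\}$ close to $r$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:A}, there is no $(r,k)$-orbit with $k\ge2$, and $X=X_r$ is unlinked. By Lemma \ref{lem:sink}, no point of $X$ is a sink or a source. So one end is a source, the other is a sink, and a chain of leaves joins them. Every transverse loop has non-negative intersection number with this chain. Hence $r$ is an endpoint of $R(F)$, say its minimum.

Let $\gamma_1,\gamma_2$ be the classes of the transverse loops around the two ends. They have no conjugate nontrivial powers, because $X\ne\emptyset$. Since $F$ fixes the ends, it lifts to a homeomorphism $F_i$ of $\Sigma_{\gamma_i}$, and $F_i^q=G_{\gamma_i}$. So $F_i$ is exact. The projection $\Sigma_{\gamma_i}\to B$ is a homotopy equivalence, and we normalize the rotation numbers of $F_i$ so that it preserves them.

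By Lemmas \ref{lem:sink} and \ref{lem:cover}, both sets $R(F_i)$ contain all rationals $s$ in some interval $(r,r+\varepsilon)$. By Proposition \ref{prop:two}, each $F_i$ has two $(s,1)$-orbits. They project injectively, to points whose classes are positive powers of $\gamma_i$. This gives four distinct $(s,1)$-orbits of $F$.
\end{proof}

\begin{remark}\label{rem:tame}
On the circle at infinity of $\Sigma_{\gamma_i}$, the map $F_i$ has finite order and rotation number $r$. So $F_i$ is tame at every rational $s\ne r$ close to $r$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: the conditions are necessary}\label{sec:nec}

\subsection{The open annulus}
Since the area is finite, $f$ is exact and tame at every rational. We apply the previous sections to $F=f$. Let $J$ be the convex hull of $R(f)$, or an irrational singleton if $R(f)=\emptyset$. Fix $r\in R(f)$ and put $a=N_f(r,\cdot)$ and $m=m(a)$. We know that $a_1\ge1$ and that (A) holds.

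\begin{lemma}\label{lem:B}
The sequence $a$ satisfies \textup{(B)}.
\end{lemma}

\begin{proof}
We may assume that $m<\infty$ and, by Proposition \ref{prop:A}, that $X_r$ is unlinked. Let $\gamma$ be as in the last paragraph of the proof of that proposition, and put $H=G_\gamma$. This map is tame at every $s\neq0$, and $R(H)\supset(0,1/m]\cap\Q$. By Lemma \ref{lem:cover}(iii), $a_n$ is at least the number of orbits of $H$ with period $n$ and positive rotation number. To prove (A) we used only two $(s,1)$-orbits of $H$ for each $s\in(0,1/m)$.

Let $k\ge m$ with $a_k<\infty$. Then $N_H(1/k,1)<\infty$. Suppose first that $H$ has a $(1/k,l_0)$-orbit with $l_0\ge2$. Proposition \ref{prop:A}, applied to $H$, gives
\[a_{kl}\ge2\varphi(kl;1/m)+N_H(1/k,l)\ge2\varphi(kl;1/m)+2\varphi(l;1/l_0)\qquad(l>l_0).\]
We conclude by \eqref{eq:phi}, since $\varphi(kl)\le k\varphi(l)$.

Otherwise Proposition \ref{prop:fold} applies to $H$ at $1/k$. It shows that $k=m$, and that $N_H(s,1)\ge4$ for all rationals $s$ in some interval $(1/m-\varepsilon,1/m)$. Then $\liminf a_n/\varphi(n)\ge2/m+2\varepsilon$.
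\end{proof}

\begin{lemma}\label{lem:C}
Suppose that $X_r$ is finite and unlinked, and that two different orbits in $X_r$ each contain a sink or a source of $\F$. Then $m<\infty$ and $a$ satisfies \textup{(C)}.
\end{lemma}

\begin{proof}
Take $X=X_r$. Lemma \ref{lem:sink} gives two classes $\gamma_1,\gamma_2$, contractible in $\A$, with periodic points in their positive powers. In particular, $m<\infty$. No power of $f$ sends $\gamma_1$ to $\gamma_2$. By Lemma \ref{lem:link}, a point of an $(r,m)$-orbit has a nontrivial class $\gamma^j$, where $j\ge1$ and $\gamma$ is not a proper power. One of the $\gamma_i$ is not the image of $\gamma$ under any power of $f$. By Lemma \ref{lem:cover}, for some $\rho>0$,
\[a_k\ge P_\gamma(k)+P_{\gamma_i}(k)\ge2\varphi(k;1/m)+2\varphi(k;\rho).\qedhere\]
\end{proof}

We can now check the three conditions of the theorem.

\smallskip
(1) If $r$ is interior to $J$, then $a_1\ge2$ by Proposition \ref{prop:two}, and $\sum a_k=\infty$ by Proposition \ref{prop:fold}. So $a$ is admissible.

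\smallskip
(2) Let $r$ be an endpoint of $J\ne\{r\}$. If $\sum a_k=\infty$, then $a+\e$ is admissible. Otherwise $a$ is trivial by (A), and Proposition \ref{prop:fold} applies. Let $s\in R(f)\setminus\{r\}$ be close to $r$. Then $N_f(s,\cdot)$ is admissible and $N_f(s,1)\ge4$. It remains to prove (C) for this sequence when $X_s$ is finite. By Proposition \ref{prop:A} we may assume that $X_s$ is unlinked.

Consider the two maps $F_i$ in the proof of Proposition \ref{prop:fold}. They are tame at $s$ by Remark \ref{rem:tame}, and $s$ is interior to $R(F_i)$. By Proposition \ref{prop:fold}, each has infinitely many orbits of rotation number $s$. Only finitely many of these are $(s,1)$-orbits. By Brouwer's lemma, each $F_i$ has an $(s,1)$-orbit of positive index. These project to two different orbits of positive index in $X_s$. By (F3) they consist of sinks and sources, so Lemma \ref{lem:C} applies at $s$.

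\smallskip
(3) Let $J=\{r\}$. Then $\sum a_k=\infty$ by Proposition \ref{prop:fold}. If $a_1<\infty$, we must prove that $a_1\ge2$ and that (C) holds. Again we may assume that $X_r$ is unlinked. By Lemma \ref{lem:sink}, neither end is a sink or a source, since there is no other rotation number. So a chain of leaves joins a source $x\in X_r$ to a sink $y\in X_r$. If we had $y=f^i(x)$, the images of this chain under the powers of $f^i$ would form a cycle. Hence $x$ and $y$ lie on different orbits, and Lemma \ref{lem:C} applies.

\subsection{The closed annulus}
The rotation set $J$ of $f$ is a compact interval, and each of its rational points is the rotation number of a periodic orbit \cite{Franks88b,Handel}. Periodic orbits on the boundary have $k=1$, and they account for at most two rotation numbers. Let $f_0$ be the restriction of $f$ to the interior. Then the interval $R(f_0)$ contains all rationals interior to $J$. The open case now gives (1), as well as (A) and (B) for every $r$.

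For (2), put $a=N_f(r,\cdot)$. If $m(a)=\infty$, then $a$ is trivial or equal to the admissible sequence $(\infty,0,0,\dots)$. If $m(a)<\infty$, we must show that $a_1\ge2$. Suppose not. By Brouwer's lemma, $X_r$ is then a single interior orbit of positive index. But $X_r$ is a Nielsen class of $f^q$, so its total index is $0$, as one sees by an isotopy to an irrational rotation. This is a contradiction.

For (3), each boundary circle carries an $(r,1)$-orbit, and $R(f_0)=\{r\}$ by Franks' theorem. So the claim follows from the open case. \qed

\section{Proof of Theorem \ref{thm:main}: the conditions are sufficient}\label{sec:suf}

Let $\tau(x,y)=(x+y,y)$ on $\T\times\R$. A \emph{twist annulus} of a map $f$, with return time $t$ and interval $L$, is an open annulus $U$ such that $U,\dots,f^{t-1}(U)$ are disjoint, $f^t(U)=U$, and $f^t|_U$ is conjugate to $\tau|_{\T\times L}$. Each irreducible $p/q\in L$ gives a \emph{resonance}: a cycle of circles whose points have period $tq$. Like Neumann \cite{Neumann}, we aim at about two orbits per fraction. We will break the resonances one period after another, and construct the area at the end.

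\subsection{Breaking a resonance}
Fix $n\in\{2,3,\dots,\infty\}$ and a small $\delta>0$. Let $v^-$ be the distance to $0$ in $\T$. Let $v^+$ be the distance to the subgroup of order $n-1$, with $v^+=0$ if $n=\infty$. On the half-annulus $\pm y\ge0$, take the flow of the Lipschitz vector field
\[\pm\max\bigl(|y|,\,\delta v^\pm(x)\bigr)\,\partial_x,\]
and transport it by the embedding $(x,y)\mapsto\bigl(x,\;y\pm\max(\delta-|y|,0)\,v^-(x)\bigr)$.

The two boundary circles become the graphs $C^\pm=\{y=\pm\delta v^-(x)\}$. They meet only at the origin and enclose an open rhombus $D$. The two flows run around the boundary of the rhombus in the same direction, with a Lipschitz speed $V\ge0$. For $0<t<1$, let the copy of this boundary scaled by $1-t$ about the center turn with speed $V+\delta t$, in the same parametrization. Let $\psi$ be the time-one map of the resulting flow on $\T\times\R$.

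The map $\psi$ equals $\tau$ for $|y|\ge\delta$, and it moves the other points by $O(\delta)$. It has $n$ fixed points: the center of $D$, and $n-1$ points on $C^+$, of which only the origin lies on $C^-$. The curves $C^\pm$ carry no other periodic point. On each of the three families of closed orbits, the frequency is continuous and strictly monotone, and it tends to $0$ at $C^\pm$. So the region above $C^+$, the region below $C^-$ and the punctured rhombus are twist annuli. Their intervals are $(0,\infty)$, $(-\infty,0)$ and $(0,\varepsilon)$, with $\varepsilon=O(\delta)$.

For an irreducible $p/q$, lift $\psi$ through the covering $(x,y)\mapsto(qx,qy-p)$, choosing the lift that equals $\tau$ away from $y=p/q$. We still denote the lifted curves by $C^\pm$. Substituting this lift for the return map of a twist annulus gives our first operation.

\smallskip
\noindent\emph{Breaking with $n$ orbits.} An arbitrarily small perturbation, supported in an arbitrarily thin invariant neighborhood of a resonance, replaces it by exactly $n$ orbits of the same period. All other resonances persist. The only other new periodic points lie in the orbit of one new twist annulus, the \emph{island}. Its return time is the period of the resonance, and its interval $(0,\varepsilon)$ is as short as we like.

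\smallskip
\noindent\emph{Enlarging an island.} Let $m\ge2$ and $b\in\{1,2,\dots,\infty\}$. Around the center of an island take a small disk, invariant under the return map, whose boundary has irrational rotation number $\varepsilon'<1/m$. We replace the return map on this disk as follows. Start with $\tau$ on $\T\times[\varepsilon',\infty)$. If $b=\infty$, replace the part above $y=1/m$ by a rigidly rotating disk. If $b<\infty$, break the resonance $1/m$ with $b+1$ orbits, using the model conjugated by $(x,y)\mapsto(-x,-y)$, so that $C^-$ is the upper curve. Then collapse $C^-$ and everything above it to a point.

The perturbation is as small as we like, because the disk is small. The return map still has one fixed point in the disk. It has exactly $b$ orbits of period $m$, and one resonance for each rational in $(0,1/m)$. If $b<\infty$, there is one further island, with a return time $m$ times larger and an arbitrarily short interval.

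\subsection{The initial map}
Let $N$ and $J$ satisfy the conditions of the theorem. We first handle the endpoints of $J$.

Let $J=\{r\}$. If $r$ is irrational or $N_r=(\infty,0,0,\dots)$, a rigid rotation solves the problem. Otherwise, suppose first that $\A$ is closed, and put $a=N_r$. Let $E$ be the closed region between $C^-$ and $C^+$ for $\psi$. If $a_1<\infty$, take two copies of $E$ with $n=a_1-1\ge3$, one of them reflected in $y$, and glue them along $C^+$ by the rotation of angle $1/(n-1)$. The result is a closed annulus with two islands and $a_1$ fixed points, exactly one on each boundary circle. If $a_1=\infty$, take $E$ with $n=\infty$, and glue an annulus of fixed points along $C^+$. In both cases, pass to the $q$-fold cover and compose with the deck rotation of angle $r=p/q$. If $\A$ is open, do this for $N_r+2\e$ and remove the boundary.

If $J$ is not a point, start with $\tau$ on $\T\times J$ if $\A$ is closed, and on its interior if $\A$ is open. Suppose that the lower endpoint $r$ is rational and belongs to $J$, and put $a=N_r$. The upper endpoint is treated symmetrically. We replace the lower end of the annulus as follows.

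\begin{itemize}
\item If $a=(\infty,0,0,\dots)$, attach a band that rotates rigidly by $r$.
\item If $m(a)<\infty$ and $\A$ is closed, break the resonance $r$ of $\tau$ with $a_1$ orbits, and keep $C^-$ and the part above it. If $\A$ is open, use $a_1+1$ orbits, and remove $C^-$.
\item If $a$ is trivial, break the resonance with $a_1+1$ orbits, and keep $C^+$ and the part above it. If $\A$ is open, also glue along $C^+$ a mirror copy of the part with rotation numbers in $[r,r+\eta)$. Here $\eta$ is less than half the length of $J$, and so small that $N_s$ is doubly admissible for all rationals $s\in(r,r+\eta)$.
\end{itemize}

\subsection{The orbits of a given rotation number}
Fix a rational $r=p/q\in J$, and put $a=N_r$ and $m=m(a)$. If $r$ is interior to $J$, it is carried by one resonance of the initial map, or by two when there is a mirror copy. If $m=\infty$, we leave them alone. Otherwise we break the resonance with $a_1$ orbits. When there are two, we break them with $a_1-2$ and $2$ orbits if $a_1<\infty$, and we break only the first if $a_1=\infty$.

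In all cases, endpoints included, we now have $a_1$ orbits of type $(r,1)$. If $m=\infty$, there is nothing more to do. If $m<\infty$, there is a first island, which we enlarge with the parameters $m$ and $b=a_m$. There may be a second island, but only when $a$ satisfies (C).

For $k>m$, in increasing order, let $c_k$ be the number of resonances of rotation number $r$ and period $qk$. The fraction $1/k$ shows that $c_k\ge1$. If $a_k=\infty$, we leave these resonances alone. If $a_k<\infty$, we break one of them with $a_k-2c_k+2$ orbits and the others with $2$ orbits. This gives exactly $a_k$ orbits. We must check that it is possible, that is, that $2c_k\le a_k$.

Let $K$ be the set of all $k\ge m$ with $a_k<\infty$, together with $1$ if there is a second island. Put $c_1=c_m=1$. Apart from the first island, the construction creates $c_k$ islands of return time $qk$ for each $k\in K$. We take their intervals inside $(0,\varepsilon_k)$, where $\varepsilon_k\le1/m$ is chosen, once $c_k$ is known, so that
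\begin{equation}\label{eq:budget}
2c_k\,\varphi(l;\varepsilon_k)\le2^{-k}\bigl(a_{kl}-2\varphi(kl;1/m)\bigr)\qquad\text{for all }l\ge2.
\end{equation}
Such a choice exists. The right-hand side is non-negative by (A). By (B), or by (C) if $k=1$, it exceeds a fixed positive multiple of $\varphi(l)$ for large $l$. So by \eqref{eq:phi} a small $\varepsilon_k$ works for all large $l$. Decreasing it further makes the left-hand side vanish for the remaining $l$.

No island of rotation number $r$ contains a resonance of period at most $qm$. For $n>m$ with $a_n<\infty$, inequality \eqref{eq:budget} gives
\[2c_n\le2\varphi(n;1/m)+\sum_{k\in K,\ k\mid n,\ k<n}2c_k\,\varphi(n/k;\varepsilon_k)\le a_n,\]
as required.

\subsection{Passing to the limit}
Let $f_0$ be the initial map, with the first islands at the endpoints of $J$ already enlarged. We obtain $f_n$ from $f_{n-1}$ by treating all resonances of period $n$ as above, and enlarging the first islands as soon as they appear. Then $f_n$ has the prescribed data in all periods up to $n$.

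The perturbation at step $n$ is supported in a locally finite disjoint union of compact $f_{n-1}$-invariant sets that contain no point of period less than $n$. Fix a complete metric $d$ on $\A$. We can take the perturbation so small that $f_n^{\pm1}$ is $2^{-n}$-close to $f_{n-1}^{\pm1}$, and that
\[d(f_n^i(z),z)\ge(1-2^{-n})\,d(f_{n-1}^i(z),z)\qquad(z\in\A,\ 1\le i<n).\]
Then $(f_n)$ converges to a homeomorphism $f$ isotopic to the identity. Its orbits of period at most $n$ are those of $f_n$, with the same rotation numbers. So $N_f=N$.

It remains to provide the area. Let $(U_n)$ be a basis of nonempty open sets. The twist annuli of $f_n$, together with the regions where $f_n$ has finite order, are dense in $\A$. So after step $n$ we can choose a non-atomic $f_n$-invariant probability measure $\mu_n$ with $\mu_n(U_n)>0$, carried by a cycle of irrational circles or by one of these regions. All later perturbations can be taken disjoint from its support. Then $\sum_n2^{-n}\mu_n$ is a finite area preserved by $f$. \qed

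\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:LWY}]
By Theorem \ref{thm:main}, $\sum_kN_f(r,k)=\infty$. So either $N_f(r,1)=\infty$, or, by (A), there are $(r,k)$-orbits for all large $k$, in particular for all large $k$ prime to $n_0$. For the last assertion, if $J$ is not a point, its interior contains fractions whose denominators are prime to $n_0$. If $J=\{p/q\}$, then $q$ divides every period.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Suppose that $a$ is realized. Remove two fixed points, and apply Theorem \ref{thm:main} to the resulting open annulus. The interval $J$ contains an integer, since a fixed point remains. If $J$ is a point, the conditions follow from (3). Otherwise $m<\infty$ by (1). Let $r$ be the rotation number of an orbit of period $m$.

If $r$ is an integer, condition (A) for $N_r$ gives $2\varphi(n;1/m)$ orbits of period $n$. The fractions of denominator $n$ interior to $J$ give at least $c\,\varphi(n)$ further orbits for large $n$, with $c>0$.

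If $r$ is not an integer, it is at distance at least $1/m$ from $\Z$. Up to a change of lift and of sign, $J\supset[0,1/m]$. By (1), the fractions in $(0,1/m)$ give $2\varphi(n;1/m)$ orbits of period $n$. If $N_0$ is not trivial, condition (A) for $N_0$ gives $c\,\varphi(n)$ further orbits for large $n$. If $N_0$ is trivial, they come from the inequality $N(s,1)\ge4$ for small $s>0$, given by (2).

Conversely, suppose that $a$ satisfies the conditions. If $a_1\ge4$, then $a$ is doubly admissible. Realize $J=\{0\}$ and $N_0=a-2\e$ on the open annulus, and add the two ends. If $a_1=3$, break the resonance $0$ of $\tau$ with two orbits, and keep the open annulus between $C^-$ and the circle $y=\varepsilon_1$, where $\varepsilon_1$ satisfies \eqref{eq:budget}. It contains one fixed point, one island, and one more twist annulus, with interval $(0,\varepsilon_1)$. Carry out the construction of Section \ref{sec:suf} with this twist annulus in the role of the second island, counting resonances by their periods only. Adding the two ends gives the required map.
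\end{proof}

\begin{thebibliography}{99}

\bibitem{Albach} B. Albach, \emph{Quadratic growth of geodesics on the two-sphere}, arXiv:2508.00147.

\bibitem{BCL} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. 22 (2020), 1971--2046.

\bibitem{Boy92} P. Boyland, \emph{Rotation sets and monotone periodic orbits for annulus homeomorphisms}, Comment. Math. Helv. 67 (1992), 203--213.

\bibitem{Boy99} P. Boyland, \emph{Isotopy stability of dynamics on surfaces}, Contemp. Math. 246 (1999), 17--45.

\bibitem{Franks88} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{Franks88b} J. Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 99--107.

\bibitem{Franks92} J. Franks, \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. 108 (1992), 403--418.

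\bibitem{Franks96} J. Franks, \emph{Area preserving homeomorphisms of open surfaces of genus zero}, New York J. Math. 2 (1996), 1--19.

\bibitem{GLP} P.-A. Guih\'eneuf, P. Le Calvez and A. Passeggi, \emph{Area preserving homeomorphisms of surfaces with rational rotational direction}, arXiv:2305.05755.

\bibitem{Hall} T. Hall, \emph{Unremovable periodic orbits of homeomorphisms}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 523--531.

\bibitem{Handel} M. Handel, \emph{The rotation set of a homeomorphism of the annulus is closed}, Comm. Math. Phys. 127 (1990), 339--349.

\bibitem{LC05} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. 102 (2005), 1--98.

\bibitem{LC22} P. Le Calvez, \emph{Conservative surface homeomorphisms with finitely many periodic points}, J. Fixed Point Theory Appl. 24 (2022), no. 20.

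\bibitem{LT18} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018), 619--729.

\bibitem{LT22} P. Le Calvez and F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. 171 (2022), 2519--2626.

\bibitem{LWY} H. Liu, J. Wang and J. Yan, \emph{Refinements of Franks' theorem and applications in Reeb dynamics}, arXiv:2202.11517.

\bibitem{LWY2} H. Liu, J. Wang and J. Yan, \emph{The growth of the number of periodic orbits for annulus homeomorphisms and non-contractible closed geodesics on Riemannian or Finsler $\R P^2$}, arXiv:2211.10913.

\bibitem{Neumann} W. D. Neumann, \emph{Generalizations of the Poincar\'e Birkhoff fixed point theorem}, Bull. Austral. Math. Soc. 17 (1977), 375--389.

\bibitem{Yan} J. Yan, \emph{Existence of periodic points near an isolated fixed point with Lefschetz index $1$ and zero rotation for area preserving surface homeomorphisms}, arXiv:1409.3752.

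\end{thebibliography}

\end{document}
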